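# Noisy Bayesian active learning: bounds tight to an additive constant, and a sublogarithmic approximation ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naghshvar, Javidi and Chaudhuri bounded the expected number of noisy label queries needed to identify one of $M$ functions with error probability $\epsilon$. We improve their bounds in three ways.

1. Under their hypotheses, we remove the $\log\log$ term from the upper bound and lower its leading term from $(\log M)/\alpha$ to the optimal order $(\log M)/(\alpha\log(1/\alpha))$.
2. We determine the optimal cost to within an additive constant, uniformly in $M$ and $\epsilon$, for sample-rich classes (variable-length feedback coding) and for thresholds (noisy binary search).
3. For every class and every prior, we give a polynomial-time policy whose cost is within a factor $O(\log M/\log\log M)$ of optimal, when the error must be at most $\epsilon$ under every hypothesis.

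## 1. Introduction

### 1.1 The model

We use the model of [1]. The class $\mathcal H$ consists of $M\ge2$ distinct functions from a query set $\mathcal X$ to a finite label set $\mathcal L$. We may take $\mathcal X$ finite. An unknown $\theta\in\mathcal H$ is drawn from a prior $\pi$, which is uniform unless stated otherwise. A query $x$ returns an independent sample from the known density $f_{\theta(x)}$.

A policy chooses queries adaptively, possibly at random, stops after $\tau$ queries, and outputs $\hat\theta$. Define
$$N(\epsilon)=\inf\{E\tau:\ P(\hat\theta\ne\theta)\le\epsilon\}.$$

As in [1], we assume
$$B:=\max_{k,l}\sup_y\ln\frac{f_k(y)}{f_l(y)}<\infty .$$
Labels with equal densities can be merged, so we take the densities to be distinct. A query on which all hypotheses agree can be simulated, so we may treat all such queries as available.

Let
$$C=\min_q\max_lD(f_l\|q),\qquad C_1=\max_{k,l}D(f_k\|f_l).$$
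Then $C$ is the capacity of the noise channel, and $0<C\le C_1$. The minimizer $Q$ is the mixture of the $f_l$ under a capacity-achieving input distribution, and $D(f_l\|Q)=C$ on the support of that distribution.

**Throughout, $K$ and $c$ denote positive constants that depend only on the densities $f_l$.** Their values may change from line to line.

For a distribution $\nu$ on $\mathcal H$, put $f_{\nu,x}=\sum_g\nu(g)f_{g(x)}$. Let $\rho^{-h}$ denote $\rho$ conditioned on $\mathcal H\setminus\{h\}$. The extrinsic Jensen–Shannon divergence is
$$\mathrm{EJS}(\rho,x)=\sum_h\rho(h)\,D(f_{h(x)}\|f_{\rho^{-h},x}).$$

A class is *sample-rich* if every map $\mathcal H\to\mathcal L$ is realized by a query. The *threshold class* has $\mathcal H=\{1,\dots,M\}$, $\mathcal L=\{0,1\}$ and $h(x)=\mathbf 1\{h\le x\}$. For it we write $D_{10}=D(f_1\|f_0)$ and $D_{01}=D(f_0\|f_1)$.

### 1.2 Best previous results

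**General classes.** Suppose $\max_x\mathrm{EJS}(\rho,x)$ is at least $\alpha$ for all $\rho$, and at least $\beta$ whenever $\max_h\rho(h)$ exceeds a specified level below $1$. The main upper bound of [1], in base-2 units, is
$$N(\epsilon)\le\frac{\log M+\max\{\log\log M,\log\log\frac1\epsilon\}}{\alpha}+\frac{\log\frac1\epsilon}{\beta}+\frac{48e^{2B}}{\alpha\beta}.\tag{1}$$
The lower bound of [1] is $\frac{\log M}{C}+\frac{\log(1/\epsilon)}{C_1}$ minus terms of order $\frac{\log M}{\log(1/\epsilon)}+\log\log\frac1\epsilon$.

**Sample-rich classes.** Here a policy is a variable-length feedback code, a problem studied in [2–8]. Let $M^*(\ell,\epsilon)$ be the largest number of messages at mean length $\ell$, and let $A=\max\{\ln\ell,\ln\frac1\epsilon\}$. The best result is due to Yavas [8]:
$$-\Big(1-\frac C{C_1}\Big)\ln A-O(1)\ \le\ \ln M^*(\ell,\epsilon)-\frac{C\ell}{1-\epsilon}+\frac C{C_1}A\ \le\ o(A).\tag{2}$$
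It holds for $\epsilon$ bounded away from $1$ and rates bounded away from $0$. On the achievability side only, an $O(1)$ remainder was known for binary channels [5] and symmetric binary-input channels [7].

**Thresholds.** For the binary symmetric channel, $N(\epsilon)\le(\ln M+\ln\frac1\epsilon)/C+O(1)$ [9, 10]. Gu and Xu [11] proved
$$N(\epsilon)=(1\pm o(1))\Big((1-\epsilon)\frac{\ln M}C+\frac{2\ln(1/\epsilon)}{C_1}\Big).\tag{3}$$
Gretta and Price [12] obtained the leading constant $1/C$ for asymmetric binary noise.

**Approximation.** With error at most $\epsilon$ under every hypothesis, Gan, Jia and Li [13] achieve ratio $O(\log M\log(M/\epsilon))$. For the uniform prior and constant error, Li, Liang and Mussmann [14] achieve $O(\log M\log\log M)$ times the noiseless optimum. Without noise, their ratio is $O(\log M/\log\log M)$. Price and Zhou [15] obtain $O(\log M)$ in a related agnostic model.

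### 1.3 New results

We use two conditions, with $\alpha,\beta>0$.

- **(A1)** For every $\rho$ with $\max_h\rho(h)\le2/3$, some query has $\mathrm{EJS}(\rho,x)\ge\alpha$.
- **(A2)** For every $h$ and every distribution $\nu$ on $\mathcal H\setminus\{h\}$, some query has $D(f_{h(x)}\|f_{\nu,x})\ge\beta$.

Both follow from the hypotheses of (1). For (A2), take $\rho=(1-q)\delta_h+q\nu$. Then $\mathrm{EJS}(\rho,x)\le D(f_{h(x)}\|f_{\nu,x})+qC_1$, and we let $q\to0$.

**Theorem 1.** Under (A1) and (A2), for all $\epsilon\in(0,1)$,
$$N(\epsilon)\le\min\Big\{\frac{\ln M+B+1}{\alpha},\ \frac{K\ln M}{\alpha\ln(eC_1/\alpha)}\Big\}+\frac{\ln(1/\epsilon)+2B+3}{\beta}.$$
The order of the first term is optimal. For all integers $k\ge12$ and $m\ge1$, there is a class with $M=k^m$, $\alpha=c/k$, $\beta=C_1$ and $N(1/4)\ge k\ln M/(40\ln k)$.

Next, define
$$\Gamma(T)=(1-\epsilon)\Big(\frac{\ln M}{C}+T\ln\Big(\frac1\epsilon+\ln M\Big)\Big).$$

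**Theorem 2.** The following hold for all $M\ge2$ and all $\epsilon\in(0,1)$.

- **(a)** Every class has $N(\epsilon)\ge\Gamma(1/C_1)-K$.
- **(b)** Every sample-rich class has $|N(\epsilon)-\Gamma(1/C_1)|\le K$.
- **(c)** Let $T^*=1/D_{01}+1/D_{10}$. The threshold class has
$$\big|N(\epsilon)-\Gamma\big((1-\tfrac1M)T^*\big)\big|\le K.$$
Moreover, one policy has expected cost at most $\Gamma(T^*)+K$ and error at most $\epsilon$ for every value of $\theta$.

Part (b) replaces both remainders in (2) by $O(1)$. In particular, for fixed $\epsilon$ and every discrete memoryless channel with $C>0$ and $C_1<\infty$,
$$\ln M^*(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}-\frac C{C_1}\ln\ell+O(1).$$

Part (c) replaces the factor $1\pm o(1)$ in (3) by an additive constant, and it allows asymmetric noise. For the binary symmetric channel and fixed $\epsilon$, it identifies the second-order term of noisy binary search as $2(1-\epsilon)(\ln\ln M)/C_1$.

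Finally, let $N_\pi^{\max}(\epsilon)$ be the infimum of $E\tau$ under the prior $\pi$, over policies whose error is at most $\epsilon$ under every hypothesis. This is the criterion of [13].

**Theorem 3.** Take any class with $M\ge16$, any prior $\pi$ of full support, and $0<\epsilon\le1/4$. There is a policy with error at most $\epsilon$ under every hypothesis and
$$E\tau\le K\Big(\frac{\ln M}{\ln\ln M}\,N_\pi^{\max}(1/4)+N_\pi^{\max}(\epsilon)\Big).$$
It uses $\mathrm{poly}(M,|\mathcal X|)$ arithmetic operations and density evaluations per query. For the uniform prior and $\epsilon\le M^{-2}$, it also satisfies $E\tau\le K\frac{\ln M}{\ln\ln M}N(\epsilon)$.

Thus the ratio that [14] obtains without noise is attainable with noise. We do not claim that this ratio is optimal.

## 2. An occupation lemma

Let $\mathcal F_t$ contain the first $t$ answers and the policy's random choices, up to and including its decision to stop or to ask the next query $X_t$. Let $\rho_t$ be the posterior. Write $P_h$ and $E_h$ for conditioning on $\theta=h$. All processes are frozen at time $\tau$.

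For $h\in\mathcal H$ and a nonempty set $R\subseteq\mathcal H\setminus\{h\}$, put
$$r_t^{h,R}=\frac{\rho_t(R)}{\rho_t(h)},\qquad d_t^{h,R}=\mathbf 1\{t<\tau\}\,D\big(f_{h(X_t)}\,\|\,f_{\rho_t(\cdot|R),X_t}\big).$$
We omit $R$ when $R=\mathcal H\setminus\{h\}$, and omit both superscripts when they are clear. By Bayes' rule, $r_t$ is a positive martingale under $P_h$, and
$$|\ln r_{t+1}-\ln r_t|\le B,\qquad E_h[\ln r_t-\ln r_{t+1}\mid\mathcal F_t]=d_t .$$

For $v>0$ define the nonnegative, increasing, concave function
$$F_v(r)=\begin{cases}r/v,&r\le v,\\ 1+\ln(r/v),&r\ge v.\end{cases}$$

**Lemma 1.** For every policy and every $u\in(0,1]$:

- (a) $E_h\sum_td_t\mathbf 1\{r_t\ge1\}\le\ln(1/\pi(h))+B+1$.
- (b) $E_h\sum_td_t\mathbf 1\{u\le r_t\le1\}\le\ln(1/u)+B+1$.
- (c) $E_h\sum_tr_td_t\mathbf 1\{r_t\le1\}\le B+2$.

*Proof.* Take $v=ue^{-B}$. By concavity, $F_v(r_t)$ is a nonnegative supermartingale under $P_h$. If $r_t\ge u$, then $r_{t+1}\ge v$, so its conditional expected decrease is exactly $d_t$. Hence, for any stopping time $\sigma$,
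$$E_h\sum_{t\ge\sigma}d_t\mathbf 1\{r_t\ge u\}\le E_h[F_v(r_\sigma);\,\sigma<\infty].$$
For (a), take $u=1$ and $\sigma=0$. For (b), let $\sigma$ be the first time that $r_t\le1$. For (c), integrate (b) over $u\in(0,1)$. ∎

## 3. Upper bounds with exact constants

Call $h$ the *leader* if $\rho_t(h)>1/2$. Our policies alternate between search and confirmation, as in [2, 4, 5].

- If there is no leader, search.
- If the leader $h$ has $r_t^h>\epsilon$, make one confirmation query for $h$.
- If the leader has $r_t^h\le\epsilon$, stop and output it.

The error probability is then at most $\epsilon$.

Let $\xi_t^h$ be the indicator that query $t$ is a confirmation query for $h$. Since $\rho_t(h)(1+r_t^h)=1$,
$$E[\text{number of confirmation queries}]=\sum_h\pi(h)\,E_h\sum_t(1+r_t^h)\,\xi_t^h.\tag{4}$$
The part containing $r_t^h$ counts the queries spent on a wrong leader.

### 3.1 The first bound of Theorem 1

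To confirm $h$, use the query that (A2) gives for $\nu=\rho_t^{-h}$. When $\xi_t^h=1$, we have $d_t^h\ge\beta$ and $\epsilon<r_t^h<1$. By (4) and Lemma 1(b,c),
$$E[\text{number of confirmation queries}]\le\frac{\ln(1/\epsilon)+2B+3}\beta.\tag{5}$$
This holds however the search is carried out.

To search, use one query from (A1). At such a time, $r_t^h\ge1$ for every $h$, and $\sum_h\rho_t(h)d_t^h\ge\alpha$. Lemma 1(a) gives
$$\alpha\,E[\text{number of search queries}]\le\sum_h\pi(h)E_h\sum_td_t^h\mathbf 1\{r_t^h\ge1\}\le\ln M+B+1 .$$
This proves the first bound of Theorem 1.

### 3.2 Sample-rich classes

Condition (A2) holds with $\beta=C_1$: take a pair of labels attaining $C_1$, give the first to $h$, and give the second to every other hypothesis.

Condition (A1) holds with $\alpha=C$, as shown in [1]. Indeed, label the hypotheses independently from a capacity-achieving input distribution. Given the label of $h$, the mean of $f_{\rho^{-h},x}$ is $Q$. By convexity of $D$, the mean of $\mathrm{EJS}$ is at least $C$.

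Therefore
$$N(\epsilon)\le\frac{\ln M}C+T\ln\frac1\epsilon+K\tag{6}$$
with $T=1/C_1$.

### 3.3 Thresholds

We search with the randomized rule of Burnashev and Zigangirov [9], in its form for asymmetric channels (compare [4]).

**Lemma 2.** For every $\rho$ of full support, there is a random threshold query $X$ such that $E\,D(f_{h(X)}\|f_{\rho^{-h},X})\ge C$ for every $h$.

*Proof.* Put $q_s=sf_1+(1-s)f_0$, and let $Q=q_\gamma$, where $0<\gamma<1$. The function $s\mapsto D(f_1\|q_s)$ is convex and nonincreasing. The function $s\mapsto D(f_0\|q_s)$ is convex and nondecreasing. Both equal $C$ at $s=\gamma$.

Choose $j$ and $\lambda\in[0,1]$ with $\rho(\{g<j\})+\lambda\rho(j)=\gamma$. Let $X=j$ with probability $\lambda$, and $X=j-1$ otherwise. The total mass $S$ of the hypotheses labelled $1$ has mean $\gamma$.

If $h<j$, then $h$ has label $1$, and label $1$ has mass at most $S$ under $\rho^{-h}$. The mean divergence is thus at least $E\,D(f_1\|q_S)\ge C$. The case $h>j$ is symmetric.

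If $h=j$, then label $1$ has mass $s=\rho(\{g<j\})/(1-\rho(j))$ under $\rho^{-j}$, for both queries. The mean divergence is $\psi(\lambda)$, where
$$\psi(z)=zD(f_1\|q_s)+(1-z)D(f_0\|q_s).$$
We have $\psi(\gamma)=C+D(q_\gamma\|q_s)\ge C$. Also $\gamma=(1-\rho(j))s+\rho(j)\lambda$.

If $s\le\gamma$, then $\lambda\ge\gamma$ and $\psi$ has nonnegative slope. If $s\ge\gamma$, then $\lambda\le\gamma$ and $\psi$ has nonpositive slope. In both cases $\psi(\lambda)\ge\psi(\gamma)$. ∎

By Lemmas 2 and 1(a), the expected number of search queries under $P_h$ is at most $(\ln(1/\pi(h))+B+1)/C$.

For confirmation, let $R_h^+=\{g>h\}$ and $R_h^-=\{g<h\}$. Query the boundary between the leader and the heavier of these two sets.

- For $R=R_h^+$, query $x=h$. Then $d_t^{h,R}=D_{10}$.
- For $R=R_h^-$, query $x=h-1$. Then $d_t^{h,R}=D_{01}$.

The chosen set satisfies $\epsilon/2\le r_t^{h,R}\le1$ and $r_t^h\le2r_t^{h,R}$. Put
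$$T_h=\frac{\mathbf 1\{h<M\}}{D_{10}}+\frac{\mathbf 1\{h>1\}}{D_{01}}.$$
Applying Lemma 1(b,c) to each nonempty side gives
$$E_h\sum_t\xi_t^h\le T_h\Big(\ln\frac2\epsilon+B+1\Big),\qquad E_h\sum_tr_t^h\xi_t^h\le2T_h(B+2).\tag{7}$$
The average of $T_h$ is $(1-\frac1M)T^*$. By (4), the bound (6) holds with this value of $T$.

**A guarantee for every $\theta$.** Let $\mu$ and $\nu$ be any two distributions on $\mathcal H$. Run the same policy with error parameter $\epsilon/6$ and prior $\pi=(\mu+\nu+\text{uniform})/3$. Its error under $\nu$ is at most $\epsilon/2$.

Under each $P_h$, the search and the confirmation of $h$ together cost at most $\frac{\ln M}C+T^*\ln\frac1\epsilon+K$. By (4) and (7), wrong leaders cost at most $K$ under $\pi$, and hence at most $3K$ under $\mu$. So the cost under $\mu$ is strictly less than
$$J:=\frac{\ln M}C+T^*\ln\frac1\epsilon+K$$
for a suitable $K$.

The vectors $(E_h\tau,\,P_h(\hat\theta\ne h))_h$ of policies with finite cost form a convex set. Suppose it missed the open set in which all costs are below $J$ and all errors are below $\epsilon$. Separation would then give distributions $\mu,\nu$ and numbers $a,b\ge0$, not both zero, such that every policy satisfies
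$$aE_\mu\tau+bP_\nu(\hat\theta\neq\theta)\ge aJ+b\epsilon.$$
The policy above contradicts this. Hence one policy has cost below $J$ and error below $\epsilon$ for every $\theta$.

### 3.4 Stopping at time zero

We use the device of [3]. Let $\delta=1/(\epsilon^{-1}+\ln M)<\epsilon$. With probability $(1-\epsilon)/(1-\delta)$, run a policy that has error at most $\delta$ and satisfies (6) for $\delta$. Otherwise, guess at once.

The error is at most $\epsilon$. Since $(1-\epsilon)/(1-\delta)\le1-\epsilon+\delta$, the cost is at most
$$(1-\epsilon+\delta)\Big(\frac{\ln M}C+T\ln\frac1\delta+K\Big)\le\Gamma(T)+K.$$
Here we used $\delta\ln M\le1$ and $\delta\ln(1/\delta)\le1$. The same argument applies to the guarantee for every $\theta$. This proves all the upper bounds in Theorem 2.

## 4. The lower bounds of Theorem 2

As in Yavas's converse [8], we charge the growth of posterior log-odds to unused capacity, up to a summable remainder. We do this separately for each hypothesis and each group of its rivals. We then replace the Rényi-entropy step of [8] by an estimate at time $(\ln M)/(2C)$, which loses only a constant.

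### 4.1 Set-up

For each $h$, partition $\mathcal H\setminus\{h\}$ into *cells*, and give each cell $R$ a number $\kappa_R$.

- For part (a), use a single cell, with $\kappa_R=C_1$.
- For thresholds, use the nonempty sets among $R_h^+$ and $R_h^-$, with $\kappa_R=D_{10}$ and $\kappa_R=D_{01}$ respectively.

In both cases two properties hold.

- **(P1)** For each query, all hypotheses that disagree with $h$ lie in one cell.
- **(P2)** $D(f_{h(x)}\|f_{g(x)})\le\kappa_R$ for all $g\in R$ and all $x$. Also $\kappa_R\ge C$, by the definition of $C$.

Let $T_h=\sum_R1/\kappa_R$, and let $\bar T$ be its average over $h$. Then
$$T_h\le\frac2C,\qquad T_h\le\bar T+\frac2{CM}.\tag{8}$$

Fix a policy with $E\tau<\infty$ and error at most $\epsilon$. We must show that $E\tau\ge\Gamma(\bar T)-K$. Write
$$n=\ln M,\qquad \mathsf{ok}=\{\hat\theta=\theta\},\qquad L_t=\ln(M\rho_t(\theta)).$$

For $t<\tau$, the information in the next answer is
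$$I_t=E[L_{t+1}-L_t\mid\mathcal F_t]=\min_q\sum_g\rho_t(g)D(f_{g(X_t)}\|q)\le C.$$
Put $w_t=1-I_t/C\ge0$. The increments of $L_t$ are bounded, so every stopping time $\sigma\le\tau$ satisfies
$$E\sigma=\frac{EL_\sigma}C+E\sum_{t<\sigma}w_t.\tag{9}$$

The negative part of $L_\tau$ satisfies $EL_\tau^-\le Ee^{-L_\tau}=1$. Also
$$E[L_\tau;\mathsf{ok}]=nP(\mathsf{ok})+E[\rho_\tau(\hat\theta)\ln\rho_\tau(\hat\theta)]\ge(1-\epsilon)n-1.$$
Therefore
$$EL_\tau\ge(1-\epsilon)n+E[L_\tau^+;\mathsf{ok}^c]-2.\tag{10}$$

### 4.2 The cost of confidence

Let $v=e^{-B}C/C_1$ and $G(r)=F_v(r)-1-\ln(r/v)$. The function $G$ is nonnegative and nonincreasing. It vanishes for $r\ge v$ and is $1$-Lipschitz in $\ln r$. Define
$$\Psi_t=\sum_{R\text{ a cell of }\theta}\frac{G(r_t^{\theta,R})}{\kappa_R}.$$
Under the uniform prior, $\Psi_0=0$.

**Lemma 3.** For every stopping time $\sigma\le\tau$,
$$E\sum_{\sigma\le t<\tau}w_t\ge E\Psi_\tau-E\Psi_\sigma-K.$$

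*Proof.* Work under $P_h$, given $\mathcal F_t$, with $t<\tau$. By (P1), at most one ratio $r_t=r_t^{h,R}$ can change. If $r_t\ge C/C_1$, then $r_{t+1}\ge v$, so $\Psi$ does not change.

Suppose $r_t<C/C_1$. By concavity of $F_v$, the expected increase of $\Psi$ is at most $d_t/\kappa_R$. By (P2) and convexity, $d_t/\kappa_R\le1$. Taking $q=f_{h(X_t)}$ in the formula for $I_t$ and using (P1) gives $I_t\le C_1\rho_t(R)\le C_1r_t$. Hence
$$\frac{d_t}{\kappa_R}=w_t\frac{d_t}{\kappa_R}+\frac{I_t}{C}\frac{d_t}{\kappa_R}\le w_t+\frac{C_1}{C^2}\,r_td_t .$$

Now sum over $\sigma\le t<\tau$, which is justified because $\Psi$ has bounded increments. By Lemma 1(c), the last terms contribute at most $C_1(B+2)/C^2$ for each of the at most two cells. Average over $h$. ∎

Next we bound $E\Psi_\tau$ from below. Let $A\in\mathcal F_\tau$ and $s\ge1$. We use three facts.

First, $r^{\theta,R}_\tau\le r^\theta_\tau$ and $G(r)\ge\ln(v/r)-1\ge\ln(vs)-sr$. Therefore
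$$\Psi_\tau\ge\mathbf 1_{A\cap\mathsf{ok}}\,T_\theta\big(\ln(vs)-sr_\tau^\theta\big).$$

Second,
$$E[r_\tau^\theta;A\cap\mathsf{ok}]=E[1-\rho_\tau(\hat\theta);A]=P(A\setminus\mathsf{ok}).$$

Third, by (8),
$$E[T_\theta;A\cap\mathsf{ok}]\ge(1-\epsilon)\bar T-\frac2C\Big(\frac\epsilon M+P(\mathsf{ok}\setminus A)\Big).$$

Combine these facts with (9) at time $\tau$, with (10), and with Lemma 3. Writing $W=E\sum_{t<\sigma}w_t$, we obtain
$$\begin{aligned}E\tau\ \ge\ &(1-\epsilon)\Big(\frac nC+\bar T\ln s\Big)+\Big[\frac{E[L_\tau^+;\mathsf{ok}^c]}C+W-\frac{2s}CP(A\setminus\mathsf{ok})\Big]\\&-E\Psi_\sigma-\frac2C\Big(\frac\epsilon M+P(\mathsf{ok}\setminus A)\Big)\ln s-K.\end{aligned}\tag{11}$$

### 4.3 The estimate at time $n/(2C)$

**Lemma 4.** Suppose $n\ge6C$. Put $m=\lfloor n/(2C)\rfloor$, $\sigma=\min(\tau,m)$ and $A=\{\tau>m\}$. There is a constant $c_0>0$, depending only on the densities, such that:

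- (i) $P(\mathsf{ok}\setminus A)\le K/n$.
- (ii) $E\Psi_\sigma\le K$.
- (iii) $E[L_\tau^+;\mathsf{ok}^c]/C+W\ge c_0\,n\,P(A\setminus\mathsf{ok})-1$.

*Proof.* Note that $n/3\le Cm\le n/2$. Let $Y_{t+1}$ be the answer to $X_t$, and put
$$\Lambda=\sum_{t<\sigma}\ln\frac{f_{\rho_t,X_t}(Y_{t+1})}{Q(Y_{t+1})}.$$
Then $Ee^{-\Lambda}=1$, and
$$L_\sigma+\Lambda=\sum_{t<\sigma}\ln\frac{f_{\theta(X_t)}(Y_{t+1})}{Q(Y_{t+1})}.$$
Given $\theta$ and $\mathcal F_t$, each summand on the right has mean at most $C$ and absolute value at most $B$. The Doob decomposition therefore gives
$$L_\sigma=C\sigma-U-\Lambda+Z,\qquad U\ge0,\quad EZ=0,\quad EZ^2\le B^2m.\tag{12}$$

By (9), $E(U+\Lambda)=CW$. Since $E\Lambda^-\le1$,
$$E(U+\Lambda^+)\le CW+1.\tag{13}$$
By (12) and the inequalities of Chebyshev and Markov,
$$P\big(\rho_\sigma(\theta)>e^{-n/4}\big)=P(L_\sigma>3n/4)\le P(Z>n/8)+P(\Lambda<-n/8)\le K/n.\tag{14}$$

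*Proof of (i).* Outside $A$ we have $\tau=\sigma$. Also
$$P\big(\mathsf{ok},\ \rho_\tau(\theta)\le e^{-n/4}\big)=E\big[\rho_\tau(\hat\theta);\ \rho_\tau(\hat\theta)\le e^{-n/4}\big]\le e^{-n/4}.$$
Add (14).

*Proof of (ii).* If $\Psi_\sigma>0$, then some cell $R$ of $\theta$ has $\rho_\sigma(R)<\rho_\sigma(\theta)$.

Consider the hypotheses $h$ with $\rho_\sigma(R_h^+)<\rho_\sigma(h)\le e^{-n/4}$. If $h_0$ is the smallest of them, then all the others lie in $R_{h_0}^+$. Their total posterior mass is therefore at most $2e^{-n/4}$. The same bound holds for $R_h^-$, taking the largest such $h$, and for a single cell, taking any such $h$.

Together with (14), this gives $P(\Psi_\sigma>0)\le K/n$. Finally, $\Psi_\sigma\le Bm/C\le Kn$.

*Proof of (iii).* On $A$ we have $C\sigma\ge n/3$. By (12) and (13),
$$P(A,\ L_\sigma<n/6)\le P(U+\Lambda^+>n/12)+P(Z<-n/12)\le K(W+1)/n .$$
Under each $P_h$, the process $e^{-L_t}=(1+r_t^h)/M$ is a positive martingale. Hence $P(L_\tau\le L_\sigma-n/12)\le e^{-n/12}$.

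It follows that $P(A,\ L_\tau<n/12)\le K_1(W+1)/n$ for a constant $K_1$. Therefore
$$12\,E[L_\tau^+;\mathsf{ok}^c]\ge nP(A\setminus\mathsf{ok})-K_1(W+1).$$
Take $c_0=\min\{1/(12C),1/K_1\}$. ∎

### 4.4 Conclusion

Let $n_0=\max\{1,\,6C,\,2/(c_0C)\}$.

**Case $\epsilon n\le n_0$.** In (11), take $\sigma=0$, $s=1/\epsilon$, and $A$ the whole sample space. The bracket is at least $-2/C$, and $\epsilon\ln(1/\epsilon)\le1$. Hence
$$E\tau\ge(1-\epsilon)\Big(\frac nC+\bar T\ln\frac1\epsilon\Big)-K.$$
In this case $\ln(1/\epsilon+n)\le\ln(1/\epsilon)+\ln(1+n_0)$.

**Case $\epsilon n>n_0$.** Take $\sigma$ and $A$ from Lemma 4, and $s=c_0Cn/2\ge1$. The bracket in (11) is at least $-1$ by (iii). The second line of (11) is at least $-K$ by (i) and (ii). Hence
$$E\tau\ge(1-\epsilon)\Big(\frac nC+\bar T\ln n\Big)-K.$$
In this case $\ln(1/\epsilon+n)\le\ln(2n)$.

In both cases $E\tau\ge\Gamma(\bar T)-K$. This completes the proof of Theorem 2. ∎

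## 5. Gaining the factor $\ln(1/\alpha)$

Without noise, a query that splits off mass $1/k$ yields about $(\ln k)/k$ nats. This is the source of the logarithmic saving in the Moshkov–Hegedűs bound [16] and in [14]. With noise, such a query yields only about $1/k$ nats. We recover the saving by testing $k$ such queries in sequence, using random-walk tests in the style of [17].

### 5.1 Scanning a list

Consider a list $(x_1,a_1),\dots,(x_k,a_k)$ of queries and labels. Call entry $i$ a *mismatch* if $\theta(x_i)\ne a_i$.

**Lemma 5.** There is a procedure, the *scan*, that flags at most one entry and has the following properties for every $\theta$.

- (a) Its expected number of queries is at most $Kk$.
- (b) If there is no mismatch, it flags nothing with probability at least $1/2$.
- (c) If the first mismatch is entry $j$, it flags $j$ with probability at least $1/3$.
- (d) If there are $z$ mismatches, it flags nothing with probability at most $3^{-z}$.

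*Proof.* The densities are distinct, so a constant number $b$ of repetitions of a query decodes its label with error at most $1/4$. Let $q=\lceil\log_3(2k)\rceil$.

Process the entries in order. At entry $i$, start a walk at $0$ and decode the label of $x_i$ repeatedly, with fresh samples each time. Step down when the result is $a_i$, and step up otherwise. On reaching $-1$, move to the next entry. On reaching $q$, flag $i$ and end the scan.

Write $S$ for the position of the walk. At a matching entry, $3^S$ is a supermartingale and the drift is at most $-1/2$. So the entry is flagged with probability at most $3^{-q}\le1/(2k)$, and the mean duration is at most $2$.

At a mismatch, $3^{-S}$ is a supermartingale and the drift is at least $1/2$. So the entry is passed with probability at most $1/3$, and the mean duration is at most $2q$.

These bounds give (b), (c) and (d). The expected number of mismatches reached is at most $3/2$, so the expected cost is at most $b(2k+3q)$. ∎

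### 5.2 A search stage

We first bound the information in one query. Suppose the most likely label of $x$ has mass $1-p$ under $\rho$. The two most likely labels $l,l'$ then each have mass at least $p/|\mathcal L|$. By Pinsker's inequality and the triangle inequality, the answer $Y$ satisfies
$$I(\theta;Y)\ge\frac p{|\mathcal L|}\big(D(f_l\|f_{\rho,x})+D(f_{l'}\|f_{\rho,x})\big)\ge\frac p{|\mathcal L|}\mathrm{TV}(f_l,f_{l'})^2\ge cp.\tag{15}$$

Now let $\rho$ be a posterior with no leader. We build a list greedily, without making any queries. Start with $V_0=\mathcal H$. Given $V_{i-1}$, let $a(x)$ be a label of largest $\rho$-mass within $V_{i-1}$. Choose $x_i$ to maximize
$$\rho\{h\in V_{i-1}:h(x)\ne a(x)\},$$
and call the maximum $p_i$. Put $a_i=a(x_i)$ and $V_i=\{h\in V_{i-1}:h(x_i)=a_i\}$. Stop at the first $k$ with $\rho(V_k)\le3/4$.

A set of mass above $3/4$ contains at least two hypotheses, so each $p_i>0$ and $k<M$. Since
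$$p_i=\max_x\min_l\rho\{h\in V_{i-1}:h(x)\ne l\},$$
the $p_i$ are nonincreasing. Thus $p_k\le1/k$. Writing $V=V_{k-1}$, and $a(\cdot)$ for its labelling, we have
$$\rho(V)>\tfrac34,\qquad \rho\{h\in V:h(x)\ne a(x)\}\le\tfrac1k\quad\text{for all }x.\tag{16}$$

The *search stage* is defined as follows. If $p_1\ge e^{-12}k^{-1/2}$, query $x_1$ once. Otherwise, scan the list. We call $k$ the *length* of the stage.

**Lemma 6.** Let $\phi(k)=k/\ln(ek)$. Given the past, the expected cost of a stage of length $k$ is at most $K\phi(k)$ times the expected decrease in posterior entropy during the stage.

*Proof.* The expected decrease in entropy is the mutual information between $\theta$ and the answers. In the first case it is at least $ck^{-1/2}$ by (15), and $\sqrt k\le K\phi(k)$.

In the second case, consider the event that the scan flags the first mismatch of $\theta$. By Lemma 5(c), its probability is at least $\frac14\cdot\frac13$. If $\theta$ were independent of the answers, with the same marginals, its probability would be at most $\max_ip_i=p_1$. By data processing, the mutual information is at least
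$$\tfrac1{12}\ln(1/p_1)-\ln2\ge\tfrac1{24}\ln(ek).$$
The expected cost is at most $Kk$. ∎

The entropy $H(\rho_t)$ is a nonnegative supermartingale under any policy. This gives the following budget.

- **(E)** Given the past at any time $\sigma$ between stages, the expected entropy decreases of all later stages sum to at most $H(\rho_\sigma)\le\ln M$.

### 5.3 The second bound of Theorem 1

Use the policy of Section 3.1, replacing each search query by a full search stage. The bound (5) still holds.

Consider a stage of length $k$, and let $\rho'=\rho(\cdot\mid V)$. Then $\max_h\rho'(h)\le2/3$. Let $g$ and $h$ be independent draws from $\rho'$. By convexity and (16), every query satisfies
$$\mathrm{EJS}(\rho',x)\le3C_1\Pr[g(x)\ne h(x)]\le3C_1\cdot2\cdot\frac4{3k}=\frac{8C_1}k.$$
So (A1) forces $k\le8C_1/\alpha$.

The function $\phi$ is increasing on $[1,\infty)$. By Lemma 6 and (E), the total expected search cost is at most $K\phi(8C_1/\alpha)\ln M$. This gives the second bound.

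### 5.4 Optimality in Theorem 1

Let $\mathcal H$ be the leaves of the complete $k$-ary tree of depth $m$. Each query asks whether $\theta$ lies in the subtree of a given node. The labels "yes" and "no" are a pair attaining $C_1$. Leaf queries give (A2) with $\beta=C_1$.

We check (A1). If $\rho$ has a leader, its leaf query has $\mathrm{EJS}\ge C_1/2$. Otherwise, the deepest node of mass above $1/2$ has a child of mass in $[1/(2k),1/2]$. By convexity, $\mathrm{EJS}$ is at least the mutual information. So the query at that child has $\mathrm{EJS}\ge c/k$, by (15).

Now take any policy with error at most $1/4$, and truncate it after $q=\lfloor4E\tau\rfloor$ queries. It still succeeds with probability at least $1/2$. It can be run on noiseless labels by simulating the noise. Fixing all its randomness, we get a deterministic decision tree of depth at most $q$ that identifies at least $k^m/2$ hypotheses.

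Delete the queries whose answers are already determined. Each remaining "yes" occurs at a deeper node than the previous one, so each path has at most $m$ of them. Therefore
$$\frac{k^m}2\le\sum_{j\le m}\binom qj\le\binom{q+m}m\le\Big(\frac{e(q+m)}m\Big)^m .$$
For $k\ge12$ this gives $q\ge km/(2e)-m\ge km/10$. Hence $E\tau\ge km/40$, which completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

### 6.1 The policy

For each $h$, consider the following linear program, a combinatorial form of Chernoff's design problem [18]:
$$\chi_h=\min\Big\{\sum_xy_x:\ y\ge0,\ \sum_{x:\,g(x)\ne h(x)}y_x\ge1\ \text{ for all }g\ne h\Big\}.$$
We have $1\le\chi_h\le M$. Put $\bar\chi=\sum_h\pi(h)\chi_h$.

To *verify $h$ at level $\delta$*, draw $k=\lceil2\chi_h\ln(1/\delta)\rceil$ queries independently from $y/\chi_h$, where $y$ is optimal. Pair each query with its label under $h$, and scan this list. Accept if nothing is flagged.

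By Lemma 5(b), a true $h$ is accepted with probability at least $1/2$. If $\theta\ne h$, each entry is a mismatch with probability at least $1/\chi_h$. By Lemma 5(d), $h$ is then accepted with probability at most $(1-\frac2{3\chi_h})^k\le\delta$.

The policy works in rounds $j=1,2,\dots$. In round $j$:

1. Run search stages until the posterior has a leader $h_j$.
2. Verify $h_j$ at level $\delta_j=\epsilon/(j(j+1))$. If it is accepted, stop and output it.

The posterior is updated with every answer. Under every hypothesis, the error is at most $\sum_j\delta_j=\epsilon$. The computations are posterior updates, greedy lists and linear programs, all of polynomial size.

### 6.2 The cost of verification

Given the past at the start of the $j$th verification, the policy stops in that round with the correct answer with probability at least $1/4$. These events are disjoint for different $j$. Hence
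$$\sum_jE[\chi_{h_j};\ \text{verification }j\text{ occurs}]\le4\bar\chi,\qquad P(\text{verification }j\text{ occurs})\le(3/4)^{j-1}.$$

Verification $j$ has expected cost at most $K\chi_{h_j}\ln(1/\delta_j)$. For $j\le\lceil8\ln M\rceil$, use the first inequality. For larger $j$, use the second, together with $\chi_{h_j}\le M\le(4/3)^{(j-1)/2}$. The total expected cost of verification is at most
$$K\bar\chi\,\big(\ln(1/\epsilon)+\ln\ln M\big).\tag{17}$$

For comparison, take any policy with error at most $\eta\le1/4$ under every hypothesis. Let $n_x$ be its expected number of queries at $x$ under $P_h$. For $g\ne h$, the chain rule and data processing give
$$C_1\sum_{x:\,g(x)\ne h(x)}n_x\ge D(P_h\|P_g)\ge(1-2\eta)\ln\frac{1-\eta}\eta\ge\frac14\ln\frac1\eta .$$
So $y_x=4C_1n_x/\ln(1/\eta)$ is feasible for the linear program. Averaging over $h$,
$$\bar\chi\ln(1/\eta)\le4C_1N_\pi^{\max}(\eta).\tag{18}$$

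### 6.3 The cost of search

Fix a reference policy with error at most $1/4$ under every hypothesis. Let $u(h)$ be its expected cost under $h$, and let $\bar u=\sum_h\pi(h)u(h)$. By (18), $\bar u\ge c$.

**Claim 1.** $H(\pi)\le K\bar u$.

*Proof.* List the hypotheses as $g_1,g_2,\dots$ in increasing order of $u$. Each of the first $i$ is identified within $4u(g_i)$ queries with probability at least $1/2$.

Simulate the noise from noiseless labels and fix the randomness. At most $|\mathcal L|^{4u(g_i)}$ outputs are then possible within that many queries. Hence $i\le2|\mathcal L|^{4u(g_i)}$.

Since $\sum_i1/(2i^2)\le1$, we get $H(\pi)\le\sum_i\pi(g_i)\ln(2i^2)\le K\bar u$. ∎

**Claim 2.** If a stage of length $k$ starts at the posterior $\rho$, then $\rho\{h:u(h)>k/512\}\ge1/8$.

*Proof.* Take $V$ and $a(\cdot)$ from (16). Run the reference policy for at most $k/64$ queries, answering each query $x$ with a sample from $f_{a(x)}$. Let $o_h$ be the probability that this run outputs $h$. Let $b_h$ be the probability that it asks some $x$ with $h(x)\ne a(x)$. By (16),
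$$\sum_{h\in V}\rho(h)\,b_h\le\frac1{64}.$$

Suppose $u(h)\le k/512$. Under $P_h$, the reference policy outputs $h$ within $k/64$ queries with probability at least $3/4-1/8$. We can couple this run with the artificial one until the first query at which $h$ and $a$ differ. Hence $o_h+b_h\ge5/8$.

At most one hypothesis has $o_h>1/2$, and its mass is at most $1/2$ because there is no leader. Every other $h\in V$ with $u(h)\le k/512$ has $b_h\ge1/8$, so these hypotheses have total mass at most $1/8$. Since $\rho(V)>3/4$, the claim follows. ∎

By Lemma 6, (E) and Claim 1, the stages with $k\le\sqrt{\ln M}$ have total expected cost at most $K\bar u\sqrt{\ln M}$.

Group the other stages by the integer $i$ with $2^i\le k<2^{i+1}$. Applying Claim 2 at the first stage of group $i$ gives
$$P(\text{group }i\text{ is nonempty})\le8\,\pi\{h:u(h)>2^i/512\}.$$
Given the past at the start of that stage, Lemma 6 and (E) bound the expected cost of the whole group by $K2^i\ln M/\ln\ln M$. Moreover,
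$$\sum_i2^i\,\pi\{h:u(h)>2^i/512\}\le1024\,\bar u .$$

The total expected search cost is therefore at most $K\bar u\ln M/\ln\ln M$. Take the infimum over reference policies, add (17), and use (18) with $\eta=1/4$. This gives
$$E\tau\le K\frac{\ln M}{\ln\ln M}N_\pi^{\max}(1/4)+K\bar\chi\ln\frac1\epsilon .$$
Now (18) with $\eta=\epsilon$ proves the main bound of Theorem 3.

Finally, let $\pi$ be uniform and $\epsilon\le M^{-2}$. A policy with average error at most $\epsilon$ has error at most $M\epsilon\le\sqrt\epsilon\le1/4$ under every hypothesis. Hence
$$N_\pi^{\max}(1/4)\le N_\pi^{\max}(\sqrt\epsilon)\le N(\epsilon).$$
Using (18) with $\eta=\sqrt\epsilon$ gives the last assertion. ∎
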